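\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}
\title{Reconstructing Skeleta of Polytopes and Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $d\geq 3$, the edge-polygon incidences of a $d$-polytope determine its 2-skeleton. This solves an open problem of Gr\"unbaum and extends a theorem of Hinman on 4-polytopes. We then determine exactly which skeleta and face numbers of a $d$-polytope can be recovered from any given list of its $(a,b)$-skeleta.

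Our reconstruction needs neither convexity nor any assumption on global topology. It applies to all strongly regular, normal pseudomanifolds of dimension at least three. By duality, every strongly regular cell decomposition of a closed manifold of dimension at least three is determined by its edge-ridge incidences.
\end{abstract}

\section{Introduction}
Let $P$ be a $d$-polytope. For $0\leq a\leq b<d$, the \emph{$(a,b)$-skeleton} $\F_a^b(P)$ is the poset of faces of $P$ of dimensions $a,\ldots,b$. This paper concerns what one such skeleton, or a list of them, reveals about the others.

The first result of this kind is Whitney's theorem that a 3-polytope is determined by its graph \cite{whitney32}. Gr\"unbaum showed that a $d$-polytope is determined by $\F_0^{d-2}$, and that $\F_1^{d-2}$ suffices when $d\geq5$. He also showed that the incidences between $a$- and $b$-faces determine all of $\F_a^b$ \cite[pp.~228--234]{grunbaum03}. For simplicial polytopes and manifolds, much less information is needed \cite{blind87,dancis84,kalai88}. Bayer \cite{bayer18} surveys the subject.

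In 2025, Hinman supplied the missing case $d=4$: a 4-polytope is determined by its edge-polygon incidences \cite[Theorem 3.3]{hinman25}. His proof applies Alexander duality in the 3-sphere. Hinman also constructed distinct $d$-polytopes that agree in both $\F_0^{d-3}$ and $\F_2^{d-1}$. He concluded that for $d\geq4$, a list of skeleta determines the \emph{whole} face lattice of every $d$-polytope exactly when one of them contains $\F_1^{d-2}$ \cite[Theorems 4.4 and 5.1]{hinman25}.

These theorems do not say what can be recovered when the data fall short of the whole lattice. Hinman records the following question as still open \cite[p.~234]{grunbaum03}, \cite[Problem 5.2]{hinman25}.

\begin{problem}[Gr\"unbaum]\label{p:grunbaum}
Let $P,Q$ be $d$-polytopes with $d\geq5$. Must every isomorphism $\F_{d-3}^{d-2}(P)\to\F_{d-3}^{d-2}(Q)$ extend to the facets? Dually, must every isomorphism $\F_1^2(P)\to\F_1^2(Q)$ extend to the vertices?
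\end{problem}

This is one instance of a general problem, of which Hinman's classification is another.

\begin{problem}\label{p:general}
Given the isomorphism types of several skeleta of an unknown $d$-polytope, which other skeleta are determined?
\end{problem}

We solve both problems. The answer to Problem \ref{p:grunbaum} is yes (Corollary \ref{c:grunbaum}). For Problem \ref{p:general}, we show that Problem \ref{p:grunbaum} accounts for the only way a skeleton can grow. A skeleton with at least two levels gains the vertices if it contains the edges, and gains the facets if it contains the ridges. No further skeleton with at least two levels is determined, even when several skeleta are combined. Face numbers behave differently, and we characterize the lists that determine each of them as well (Theorem \ref{t:main}). Among our counterexamples are 4-polytopes with the same graph and dual graph but different numbers of edge-polygon incidences, and 6-polytopes with the same graph and dual graph but different $f$-vectors (Theorem \ref{t:examples}).

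Our solution to Problem \ref{p:grunbaum} works inside one 3-face at a time, so it holds far beyond polytopes. We prove it for abstract polytopes that are lattices and have spherical 3-faces (Theorem \ref{t:vertices}); Bayer \cite{bayer18} asked what reconstruction results hold for abstract polytopes. In particular, edge-polygon incidences determine the vertices of every normal pseudomanifold of dimension at least three, and Hinman's theorem holds for all closed 3-manifolds (Theorem \ref{t:manifolds}).

Section \ref{s:prelim} collects definitions and standard facts. Section \ref{s:vertices} contains the reconstruction, and Section \ref{s:examples} contains the counterexamples. We combine the two in Section \ref{s:main} to solve Problem \ref{p:general}. Section \ref{s:manifolds} treats manifolds and pseudomanifolds.

\section{Preliminaries}\label{s:prelim}
For background on polytopes, see \cite{grunbaum03,ziegler95}. Our notation for skeleta follows \cite{hinman25}.

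\subsection{Polytopes and skeleta}
We write $\F(P)$ for the face lattice of $P$ and $\F^k(P)$ for its set of $k$-faces. We let $f_k(P):=|\F^k(P)|$, and we let $f_{a,b}(P)$ count the incident pairs of an $a$-face and a $b$-face. A \emph{polygon} is a 2-face, and a \emph{ridge} is a $(d-2)$-face. For a set of consecutive integers $I=[a,b]$, we put $\F_I:=\F_a^b$. This is empty if $a>b$.

\begin{definition}
Let $I=[a,b]\subseteq[0,d-1]$. If $a<b$, the \emph{closure} $\overline I$ is obtained from $I$ by adding $0$ if $a=1$, and adding $d-1$ if $b=d-2$. If $a=b$, then $\overline I:=I$.
\end{definition}

A vertex of a $d$-polytope is \emph{simple} if it lies in exactly $d$ edges. The faces through a simple vertex correspond to the subsets of these edges. We will use the following standard construction. It is polar to gluing two polytopes along simplex facets \cite[Section 3.2]{richter96}.

\begin{theorem}[Connected sum]\label{t:sum}
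Let $A,B$ be $d$-polytopes, $d\geq3$, with simple vertices $u,v$. Fix a bijection between the edges at $u$ and the edges at $v$. Then there is a $d$-polytope whose proper, nonempty faces are obtained from those of $A$ and $B$ by deleting $u,v$ and identifying corresponding faces through $u$ and $v$. Two faces are incident if and only if they are incident in $A$ or in $B$.
\end{theorem}

\subsection{Abstract polytopes}
It is convenient to work in a class of posets that is closed under duality.

\begin{definition}
A \emph{$d$-lattice} is a finite graded lattice whose elements, called \emph{faces}, have dimensions $-1,\ldots,d$, and in which the following hold for all faces $F<G$.
\begin{enumerate}[label=(\roman*)]
\item If $\dim G-\dim F=2$, then exactly two faces lie strictly between $F$ and $G$.
\item If $\dim G-\dim F\geq3$, then the faces strictly between $F$ and $G$ form a connected poset.
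\end{enumerate}
\end{definition}

These are the finite abstract polytopes that are lattices. We use the same notation for them as for polytopes, and we write $\hat1$ for the top face. Every interval in a $d$-lattice is \emph{flag-connected}: one can pass between any two of its maximal chains by changing one face at a time \cite[Section 2A]{mcmullen02}. The vertices and edges of a polygon form a cycle of length at least three. Each edge of a 3-face lies in exactly two polygons of that 3-face, and the graph and dual graph of a 3-face are connected.

\begin{definition}
A 3-face $C$ of a $d$-lattice is \emph{spherical} if $f_0(C)-f_1(C)+f_2(C)=2$. A $d$-lattice has \emph{spherical 2-links} if all 3-faces of its dual are spherical.
\end{definition}

When $d=3$, we count $\hat 1$ as a 3-face. By Euler's relation, the face lattice of a $d$-polytope with $d\geq3$ has spherical 3-faces and spherical 2-links.

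Gr\"unbaum proved the next lemma for polytopes \cite[p.~233]{grunbaum03}. It shows that any set of dimensions carries the same information as the interval it spans.

\begin{lemma}\label{l:between}
Let $X,Y$ be $d$-lattices and $0\leq a<b<d$. Every isomorphism $\F^a(X)\cup\F^b(X)\to\F^a(Y)\cup\F^b(Y)$ extends to an isomorphism $\F_a^b(X)\to\F_a^b(Y)$.
\end{lemma}

\begin{proof}
Let $a<\dim G<b$. Let $\alpha(G)$ be the set of $a$-faces below $G$, and $\beta(G)$ the set of $b$-faces above $G$. By (i) and induction, $G$ is the join of $\alpha(G)$ and the meet of $\beta(G)$. Hence $(\alpha(G),\beta(G))$ is maximal among pairs $(\alpha,\beta)$ such that $|\alpha|,|\beta|\geq2$ and every member of $\alpha$ lies below every member of $\beta$. Conversely, if $(\alpha,\beta)$ is such a maximal pair, then the join $G$ of $\alpha$ satisfies $a<\dim G<b$, and $(\alpha,\beta)=(\alpha(G),\beta(G))$. So the intermediate faces and their incidences can be read from $\F^a\cup\F^b$.
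\end{proof}

\subsection{CW complexes}
A finite regular CW complex is \emph{strongly regular} if any two closed cells intersect in a closed cell or not at all. Its \emph{face lattice} consists of its closed cells, the empty face, and an added top element.

\begin{definition}
A \emph{normal $(d-1)$-pseudomanifold} is a pure, strongly regular CW complex of dimension $d-1$ with two properties. First, each ridge lies in exactly two facets. Second, for each face $F$ with $-1\leq\dim F\leq d-3$, the cells strictly containing $F$ form a connected poset. A \emph{CW manifold} is a strongly regular CW complex homeomorphic to a connected, closed manifold.
\end{definition}

For simplicial complexes, this is the usual notion of normality.

\begin{observation}\label{o:cw}
Let $d\geq4$. The face lattice of a normal $(d-1)$-pseudomanifold is a $d$-lattice with spherical 3-faces. A CW $(d-1)$-manifold is a normal pseudomanifold with spherical 2-links.
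\end{observation}

Indeed, a regular CW complex is triangulated by the chains of its nonempty cells \cite{bjorner84}. In a triangulated closed manifold, the link of a nonempty simplex has the homology of a sphere of the appropriate dimension \cite[\S63]{munkres84}. Apply this to the boundary of a cell $G$, or to the whole manifold with $G=\hat1$. It shows that each open interval $(F,G)$, except possibly $(\emptyset,\hat1)$, has the homology of a sphere of dimension $\dim G-\dim F-2$. Conditions (i) and (ii) and the required Euler characteristics follow.

\section{Reconstructing vertices from edges and polygons}\label{s:vertices}
In this section, $X$ and $Y$ are $d$-lattices with $d\geq3$, every 3-face of $X$ is spherical, and
\[
\varphi:\F_1^2(X)\to\F_1^2(Y)
\]
is an isomorphism. We will extend $\varphi$ to the vertices.

The idea is that each vertex of $Y$ traces closed curves on the boundary of a 3-face of $X$. Two curves on a sphere that cross once must meet again, and the lattice property of $Y$ forbids this. The same mechanism underlies the known fact that a 3-connected planar graph has only one polyhedral embedding; see \cite{robertson90,thomassen90} and the short argument in \cite{brinkmann21}. Separation is also the key to \cite[Lemma 3.1]{hinman25}, where it is applied to the whole 3-sphere.

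Let $y$ be a vertex of $Y$. Call an edge or polygon $G$ of $X$ a \emph{$y$-edge} or \emph{$y$-polygon} if $y<\varphi(G)$. A $y$-polygon has exactly two $y$-edges, and any other polygon has none.

\begin{lemma}\label{l:sides}
Let $C$ be a 3-face of $X$ and $y$ a vertex of $Y$. The vertices of $C$ can be split into two classes, one possibly empty, so that the edges of $C$ joining different classes are exactly the $y$-edges of $C$.
\end{lemma}

\begin{proof}
Regard sets of edges of $C$ as vectors over $\mathbb Z_2$. Let $Z$ be the space of sets containing an even number of edges from each polygon of $C$. The $y$-edges of $C$ form an element of $Z$.

Each edge of $C$ lies in two polygons of $C$, and the dual graph of $C$ is connected. So the polygon boundaries span a space of dimension $f_2(C)-1$, and
\[
\dim Z=f_1(C)-f_2(C)+1=f_0(C)-1.
\]
The cuts of the connected graph of $C$ form a subspace of $Z$ of this same dimension. Hence every element of $Z$ is a cut.
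\end{proof}

We call these two classes the \emph{sides} of $y$ in $C$. An edge of $C$ that is not a $y$-edge lies on one side, and so does a polygon of $C$ that is not a $y$-polygon.

For a vertex $z$ of $Y$, let $D_z$ be the incidence graph of the $z$-edges and $z$-polygons of $C$. Each node of $D_z$ has degree two, so $D_z$ is a disjoint union of cycles.

\begin{lemma}\label{l:cross}
Let $y,z$ be distinct vertices of $Y$. If two edges of $C$ belong to the same cycle of $D_z$, and neither is a $y$-edge, then they lie on the same side of $y$.
\end{lemma}

\begin{proof}
Let $B$ be the set of nodes of $D_z$ that are $y$-edges or $y$-polygons. These are the edges and polygons $G$ of $C$ with $\varphi(G)\geq y\vee z$. Suppose $B$ is nonempty. If $y\vee z$ is a polygon, then $B$ is a single node. Otherwise $y\vee z=\varphi(E)$ for an edge $E$ of $C$, and $B$ consists of $E$ and the two polygons of $C$ containing $E$.

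In every case, deleting $B$ does not disconnect any cycle of $D_z$. Each remaining node lies on one side of $y$. Adjacent nodes share a vertex of $C$, so they lie on the same side.
\end{proof}

\begin{lemma}\label{l:corner}
Let $y$ be a vertex of $Y$.
\begin{enumerate}[label=(\alph*)]
\item The two $y$-edges of a $y$-polygon $R$ have a common vertex, which we denote by $v(R,y)$.
\item If two polygons $R,R'$ of the same 3-face share a $y$-edge, then $v(R,y)=v(R',y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a 3-face $C$ containing $R$. The edges of $\varphi(R)$ that avoid $y$ form a path. Two consecutive edges of this path share a vertex $z\neq y$, so their preimages are the two neighbors of $R$ in $D_z$. By Lemma \ref{l:cross}, these preimages lie on the same side of $y$. Thus all edges of $R$ other than its $y$-edges lie on one side.

Removing the two $y$-edges splits the boundary of $R$ into two paths, which lie on opposite sides. One of these paths therefore has no edges. It is a single vertex $v(R,y)$, common to the two $y$-edges. Two distinct edges share at most one vertex, so $v(R,y)$ does not depend on $C$. Note that for any $C$ containing $R$, the vertex $v(R,y)$ and the edges of $R$ that are not $y$-edges lie on opposite sides.

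(b) Let $C$ be the 3-face and $E$ the shared $y$-edge. Let $z$ be the vertex of $\varphi(E)$ other than $y$. Let $H$ and $H'$ be the $z$-edges of $R$ and $R'$ other than $E$. Neither is a $y$-edge, since $\varphi(E)$ is the only edge containing both $y$ and $z$.

The walk $H,R,E,R',H'$ lies in $D_z$, so $H$ and $H'$ lie on the same side of $y$ by Lemma \ref{l:cross}. Hence $v(R,y)$ and $v(R',y)$ both lie on the other side. They are both vertices of $E$, which has just one vertex on each side. So they are equal.
\end{proof}

\begin{theorem}\label{t:vertices}
Let $X,Y$ be $d$-lattices with $d\geq3$, and suppose every 3-face of $X$ is spherical. Then every isomorphism $\varphi:\F_1^2(X)\to\F_1^2(Y)$ extends uniquely to an isomorphism $\F_0^2(X)\to\F_0^2(Y)$.
\end{theorem}

\begin{proof}
Let $R$ be a polygon of $X$. The map $y\mapsto v(R,y)$, from the vertices of $\varphi(R)$ to those of $R$, is injective: $y$ is the meet of the images of the two edges of $R$ at $v(R,y)$. Since $R$ and $\varphi(R)$ have equally many edges, the map is a bijection. Let $\psi_R$ be its inverse. For each edge $E$ of $R$, the map $\psi_R$ takes the vertices of $E$ bijectively to those of $\varphi(E)$. By Lemma \ref{l:corner}(b), $\psi_R$ and $\psi_{R'}$ agree on the vertices of $E$ whenever $R$ and $R'$ share $E$ and lie in a common 3-face.

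Fix a vertex $v$ of $X$, and consider two maximal chains of $[v,\hat1]$ that differ in one face. Either they contain the same polygon, or their polygons share an edge through $v$ and lie in a common 3-face. By flag-connectedness, $\psi_R(v)$ is therefore the same for all polygons $R$ containing $v$. Call it $\psi(v)$.

The map $\psi$ takes the vertices of each edge or polygon $G$ bijectively to those of $\varphi(G)$. In particular, $\psi$ is surjective. To see that it is injective, fix a vertex $y$ of $Y$. Each $y$-edge and each $y$-polygon has exactly one vertex in $\psi^{-1}(y)$, and for an incident pair this vertex is the same. The $y$-edges and $y$-polygons form a connected poset, because $[y,\hat1]$ is flag-connected. So they all have the same vertex in $\psi^{-1}(y)$. Every vertex in $\psi^{-1}(y)$ lies in a $y$-edge, so $|\psi^{-1}(y)|=1$.

Thus $\psi$ extends $\varphi$ to an isomorphism. The extension is unique because each vertex is the meet of the edges containing it.
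\end{proof}

Applying the theorem to polytopes and their polars solves Problem \ref{p:grunbaum}.

\begin{corollary}\label{c:grunbaum}
Let $P,Q$ be $d$-polytopes with $d\geq3$. Every isomorphism $\F_1^2(P)\to\F_1^2(Q)$ extends to an isomorphism $\F_0^2(P)\to\F_0^2(Q)$. Every isomorphism $\F_{d-3}^{d-2}(P)\to\F_{d-3}^{d-2}(Q)$ extends to an isomorphism $\F_{d-3}^{d-1}(P)\to\F_{d-3}^{d-1}(Q)$.
\end{corollary}

\begin{remark}
For polytopes there is a second proof. The polygons span the cycle space of the graph over $\mathbb Z_2$, so $\varphi$ is an isomorphism of cycle matroids. The graphs are 3-connected \cite{balinski61}, so $\varphi$ is induced by a graph isomorphism \cite{whitney33}. That argument needs the first homology to vanish, whereas Theorem \ref{t:vertices} does not.
\end{remark}

\begin{theorem}\label{t:closure}
Let $X,Y$ be $d$-lattices with $d\geq3$, and suppose $X$ has spherical 3-faces and spherical 2-links. Let $I=[a,b]$ with $0\leq a<b<d$. Then every isomorphism $\F^a(X)\cup\F^b(X)\to\F^a(Y)\cup\F^b(Y)$ extends to an isomorphism $\F_{\overline I}(X)\to\F_{\overline I}(Y)$.
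\end{theorem}

\begin{proof}
First extend to $\F_a^b$ by Lemma \ref{l:between}. If $a=1$, extend to the vertices by Theorem \ref{t:vertices}. This respects all incidences, since a vertex lies in a face $G$ of positive dimension if and only if it lies in an edge of $G$. If $b=d-2$, apply the same step to the dual lattices.
\end{proof}

\section{A skeleton and a dual skeleton are not enough}\label{s:examples}
Fix $d\geq3$. In this section, we construct pairs of $d$-polytopes that agree in low dimensions and in high dimensions, but differ in a prescribed way in between. As in \cite[Section 4]{hinman25}, the two polytopes of a pair arise from making the same change in two different places. Ours are connected sums of small pieces, which we obtain by slicing $(d+1)$-polytopes with $d+3$ vertices.

\subsection{Quartets}
A \emph{marked polytope} is a $d$-polytope with a chosen simple vertex whose edges are labeled $1,\ldots,d$. Each set $L\subseteq[1,d]$ then labels an $|L|$-face through that vertex. For marked polytopes $A,B$, write $A\cong_I B$ if some isomorphism $\F_I(A)\to\F_I(B)$ preserves the labels of all labeled faces with dimension in $I$.

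Let $\nu$ denote the number of simple vertices. By a \emph{statistic}, we mean $\nu$, or some $f_k$ with $0\leq k<d$, or some $f_{a,b}$ with $1\leq a<b<d$.

\begin{definition}
A \emph{quartet of type $(s,t)$} consists of marked polytopes $S_{\sigma\eps}$, for $\sigma,\eps\in\{0,1\}$, such that
\[
S_{0\eps}\cong_{[0,s]}S_{1\eps}\quad(\eps=0,1),\qquad S_{\sigma0}\cong_{[t,d-1]}S_{\sigma1}\quad(\sigma=0,1).
\]
For a statistic $g$, we put $\Delta g:=g(S_{11})-g(S_{10})-g(S_{01})+g(S_{00})$.
\end{definition}

A quartet of type $(s,t)$ also has type $(s',t')$ for $s'\leq s$ and $t'\geq t$. Interchanging the two values of $\sigma$ changes the sign of every $\Delta g$.

\begin{lemma}\label{l:quartet}
Given quartets $S^1,\ldots,S^m$ of type $(s,t)$ with $m\leq2^{d-1}$, there exist $d$-polytopes $P,Q$ such that
\[
\F_0^s(P)\cong\F_0^s(Q),\qquad\F_t^{d-1}(P)\cong\F_t^{d-1}(Q),
\]
and $g(P)-g(Q)=\sum_{i}\Delta^i g$ for every statistic $g$, where $\Delta^i$ refers to $S^i$.
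\end{lemma}

\begin{proof}
Take the cube $[-1,1]^d$, with its edges labeled by their coordinate directions. Choose $m$ distinct antipodal pairs of vertices $\pm u_1,\ldots,\pm u_m$. By Theorem \ref{t:sum}, we can attach a marked polytope at each of these vertices in turn, matching edges with equal labels. The unused vertices of the cube remain simple throughout. Define $P$ and $Q$ by attaching the following pieces.
\[
\begin{array}{c|cc}
 & \text{at }u_i & \text{at }-u_i\\ \hline
P & S^i_{11} & S^i_{00}\\
Q & S^i_{01} & S^i_{10}
\end{array}
\]
The identity map of the cube and the isomorphisms $S^i_{11}\cong_{[0,s]}S^i_{01}$ and $S^i_{00}\cong_{[0,s]}S^i_{10}$ agree on identified faces. Together they give $\F_0^s(P)\cong\F_0^s(Q)$. The antipodal map of the cube also preserves labels. Together with $S^i_{11}\cong_{[t,d-1]}S^i_{10}$ and $S^i_{00}\cong_{[t,d-1]}S^i_{01}$, it gives $\F_t^{d-1}(P)\cong\F_t^{d-1}(Q)$.

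Finally, attaching a piece $A$ increases $g$ by $g(A)$ minus a constant depending only on $g$ and $d$. For $f_k$ and $f_{a,b}$, the constant accounts for the deleted vertices, the identified faces, or the incident pairs of identified faces. For $\nu$ it is two, since every surviving vertex keeps its degree. The formula for $g(P)-g(Q)$ follows.
\end{proof}

\subsection{Slices}
Let $V$ be the vertex set of a $d$-simplex in $\mathbb R^d\times\{0\}\subset\mathbb R^{d+1}$. For $C\subseteq V$ with $|C|\geq2$, let $c$ be the barycenter of $C$, and put
\[
p^\pm:=c\pm e_{d+1},\qquad T_C:=\operatorname{conv}(V\cup\{p^+,p^-\}).
\]
These $(d+1)$-polytopes are classical \cite[Section 6.1]{grunbaum03}. We identify their faces with sets of vertices, using the same names $p^\pm$ for all $C$.

The values of an affine function $h$ on the vertices are subject to the single relation
\begin{equation}\label{e:relation}
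\frac{h(p^+)+h(p^-)}2=\frac1{|C|}\sum_{v\in C}h(v).
\end{equation}
A set $A$ is a face if and only if some $h$ vanishes on $A$ and is positive at all other vertices. So the faces of $T_C$ are:
\begin{itemize}
\item the sets $A$ containing neither $C$ nor $\{p^+,p^-\}$, which have dimension $|A|-1$;
\item the sets $A$ containing both $C$ and $\{p^+,p^-\}$, which have dimension $|A|-2\geq|C|$.
\end{itemize}
For $v\in V$, the faces containing the edge $\{p^+,v\}$ correspond to the subsets $L\subseteq V\setminus\{v\}$. The face corresponding to $L$ is $\{p^+,v\}\cup L$, with $p^-$ added if this set contains $C$, and its dimension is $|L|+1$. The same holds with $p^+$ and $p^-$ interchanged.

Fix $w\in V$, and split the other vertices into nonempty sets $\Pi$ and $N$. Call this splitting \emph{admissible} for $C$ if one part contains $p^+$, $p^-$, and a vertex of $C$. In that case, for $\eps=0,1$, there is an affine function $h_\eps$ that is positive on $\Pi$ and negative on $N$, with
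\[
h_0(w)=0,\qquad h_1(w)<0.
\]
To find it, choose values of the right signs on $V$, making the value at that vertex of $C$ large in absolute value. Then give $p^+$ and $p^-$ the common value required by \eqref{e:relation}. Define the $d$-polytope
\[
S(C,\eps):=T_C\cap\{h_\eps=0\}.
\]

The nonempty faces of $S(C,\eps)$ correspond, preserving inclusion, to the faces of $T_C$ whose relative interiors meet the hyperplane. There are three kinds.
\begin{itemize}
\item \emph{Stable} faces $A$ meet both $\Pi$ and $N$. They occur for both values of $\eps$.
\item \emph{Extra} faces $A$ satisfy $\{w\}\subsetneq A\subseteq\Pi\cup\{w\}$. They occur only for $\eps=1$.
\item The vertex $w$ occurs only for $\eps=0$.
\end{itemize}
A stable or extra face $A$ gives a face of the slice of dimension $\dim A-1$.

To mark the slice, choose a vertex $v_*$ in the part not containing $p^\pm$, and number the elements of $V\setminus\{v_*\}$ from $1$ to $d$. The edge $\{p^+,v_*\}$ is stable. By the description above, it gives a simple vertex of the slice, and the faces through that vertex are labeled by the sets $L$. We make the same choices for all slices with the same $w,\Pi,N$.

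\begin{lemma}\label{l:slices}
Let the splitting be admissible for both $C$ and $C'$, and let $a,b\geq0$.
\begin{enumerate}[label=(\alph*)]
\item If $|C|,|C'|\geq b+2$, then $S(C,\eps)\cong_{[0,b-1]}S(C',\eps)$ for $\eps=0,1$.
\item If every extra face of $T_C$ has dimension at most $a+1$, then $S(C,0)\cong_{[a+1,d-1]}S(C,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In both $T_C$ and $T_{C'}$, the faces of dimension at most $b$ are the sets of at most $b+1$ vertices not containing $\{p^+,p^-\}$. The signs of the vertices agree, so the same sets give the faces of dimension at most $b-1$ in both slices. For $|L|\leq b-1$, the face labeled $L$ comes from $\{p^+,v_*\}\cup L$ in both.

(b) In both slices, the faces of dimension at least $a+1$ come from the stable faces of $T_C$ of dimension at least $a+2$. The labels do not depend on $\eps$.
\end{proof}

\subsection{The examples}
\begin{claim}\label{cl:flags}
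For $1\leq a<b\leq d-2$, there is a quartet of type $(b-1,a+1)$ with $\Delta f_{a,b}=1$.
\end{claim}

\begin{proof}
Choose $C_0\subset V$ with $|C_0|=b+2$, and let $C_1:=V$. Choose $w\in C_0$ and $\Pi\subset C_0\setminus\{w\}$ with $|\Pi|=a+1$. Since $a<b$, the remaining part $N$ contains a vertex of $C_0$ as well as $p^\pm$. So the splitting is admissible for $C_0$ and $C_1$. Let $S_{\sigma\eps}:=S(C_\sigma,\eps)$. The unique maximal extra face is $\Pi\cup\{w\}$, of dimension $a+1$. By Lemma \ref{l:slices}, we have a quartet of type $(b-1,a+1)$.

Passing from $S_{\sigma0}$ to $S_{\sigma1}$ keeps all $a$- and $b$-faces and their incidences. It adds no $b$-face and exactly one $a$-face, which comes from $\Pi\cup\{w\}$. So $f_{a,b}(S_{\sigma1})-f_{a,b}(S_{\sigma0})$ is the number of $(b+1)$-faces of $T_{C_\sigma}$ containing $\Pi\cup\{w\}$. The $(b+1)$-faces of $T_{C_1}$ are those of $T_{C_0}$ together with $C_0$ itself, and $C_0$ contains $\Pi\cup\{w\}$. Hence $\Delta f_{a,b}=1$.
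\end{proof}

\begin{claim}\label{cl:numbers}
For $1\leq j\leq d-1$, there is a quartet of type $(j-2,j+1)$ with $\Delta f_{j-1}=\Delta f_j=1$, and $\Delta f_k=0$ for all other $k$.
\end{claim}

\begin{proof}
Choose $C_0\subset V$ with $|C_0|=j+1$, and let $C_1:=V$. Choose $w\in C_0$, and put
\[
\Pi:=(C_0\setminus\{w\})\cup\{p^+,p^-\},\qquad N:=V\setminus C_0.
\]
This splitting is admissible for $C_0$ and $C_1$. Let $S_{\sigma\eps}:=S(C_\sigma,\eps)$.

In $T_{C_0}$, the only maximal extra face is $C_0\cup\{p^+,p^-\}$. In $T_{C_1}$ there are two, namely $C_0\cup\{p^+\}$ and $C_0\cup\{p^-\}$. All three have dimension $j+1$. By Lemma \ref{l:slices}, we have a quartet of type $(j-2,j+1)$. Moreover $f_j(S_{\sigma1})-f_j(S_{\sigma0})=1+\sigma$, so $\Delta f_j=1$. The type of the quartet forces $\Delta f_k=0$ for $k\neq j-1,j$. Euler's relation then gives $\Delta f_{j-1}=1$.
\end{proof}

\begin{claim}\label{cl:graphs}
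There is a quartet of type $(-1,2)$ with $\Delta f_0=\Delta f_1=0$ and $\Delta\nu=2$.
\end{claim}

\begin{proof}
This type imposes no condition relating $\sigma=0$ to $\sigma=1$, so we may use two different splittings. Choose distinct $w,u,u'\in V$. Let $S_{0\eps}:=S(V,\eps)$ with $\Pi=\{u,u'\}$. Let $S_{1\eps}:=S(\{w,u\},\eps)$ with $\Pi=\{u,p^+,p^-\}$. Both splittings are admissible.

In each case, the extra faces are one 2-face and two edges. By Lemma \ref{l:slices}(b), we have a quartet of type $(-1,2)$. Passing from $\eps=0$ to $\eps=1$ replaces $w$ with two vertices and an edge, so $\Delta f_0=\Delta f_1=0$.

A vertex of a slice that comes from an edge $A$ has degree equal to the number of 2-faces containing $A$. In particular, stable vertices keep their degrees. The degree of $w$ is the number of stable 2-faces containing it. For $\sigma=0$, the vertex $w$ has degree $2d$, and the new vertices from $\{w,u\}$ and $\{w,u'\}$ have degree $d+1$. For $\sigma=1$, the vertex $w$ has degree $2d-2>d$, and the new vertices from $\{w,p^+\}$ and $\{w,p^-\}$ have degree $d$. Hence $\Delta\nu=2$.
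\end{proof}

We can now assemble the counterexamples.

\begin{theorem}\label{t:examples}
Let $d\geq3$. There exist $d$-polytopes $P,Q$ of each of the following kinds.
\begin{enumerate}[label=(\alph*)]
\item For any $1\leq a<b\leq d-2$:
\[
\F_0^{b-1}(P)\cong\F_0^{b-1}(Q),\qquad\F_{a+1}^{d-1}(P)\cong\F_{a+1}^{d-1}(Q),\qquad f_{a,b}(P)\neq f_{a,b}(Q).
\]
\item For any $0\leq\ell<k\leq d-1$:
\[
\F_0^{\ell-1}(P)\cong\F_0^{\ell-1}(Q),\qquad\F_{k+1}^{d-1}(P)\cong\F_{k+1}^{d-1}(Q),
\]
and $f_t(P)\neq f_t(Q)$ exactly when $t\in\{\ell,k\}$.
\item $P$ and $Q$ have the same $f$-vector, and
\[
\F_2^{d-1}(P)\cong\F_2^{d-1}(Q),\qquad\F_0^1(P)\not\cong\F_0^1(Q).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (a) and (c) follow by applying Lemma \ref{l:quartet} to Claims \ref{cl:flags} and \ref{cl:graphs}. For (b), take the quartets of Claim \ref{cl:numbers} for $j=\ell+1,\ldots,k$. They all have type $(\ell-1,k+1)$. Interchange the values of $\sigma$ in every second quartet, and apply Lemma \ref{l:quartet}. The contributions to $f_t(P)-f_t(Q)$ cancel except at $t=\ell$ and $t=k$.
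\end{proof}

Taking $(a,b)=(1,d-2)$ in part (a) strengthens \cite[Theorem 4.4]{hinman25} for $d\geq4$: the $(d-3)$-skeleton and its dual counterpart do not determine even the number of edge-ridge incidences. Taking $d=6$ and $(\ell,k)=(2,3)$ in part (b) gives polytopes with the same graph and dual graph but different $f$-vectors.

\section{What a list of skeleta determines}\label{s:main}
Fix $d\geq3$, and let $I_1,\ldots,I_n,J$ be nonempty intervals in $[0,d-1]$. We say that $I_1,\ldots,I_n$ \emph{determine} $J$ if, for all $d$-polytopes $P$ and $Q$,
\[
\F_{I_i}(P)\cong\F_{I_i}(Q)\text{ for }i=1,\ldots,n\quad\Longrightarrow\quad\F_J(P)\cong\F_J(Q).
\]
Let $U:=I_1\cup\cdots\cup I_n$. Call an integer an \emph{anchor} if it equals $-1$ or $d$, or if it lies in some $I_i$ with $|I_i|\geq2$.

\begin{theorem}\label{t:main}
Let $d\geq3$, and let $I_1,\ldots,I_n,J$ be as above.
\begin{enumerate}[label=(\roman*)]
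\item If $|J|\geq2$, then $I_1,\ldots,I_n$ determine $J$ if and only if $J\subseteq\overline{I_i}$ for some $i$.
\item If $J=\{k\}$, then $I_1,\ldots,I_n$ determine $J$ if and only if either $k\in U$, or there are anchors $s<k<t$ such that $k$ is the only integer strictly between $s$ and $t$ that is missing from $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Sufficiency is Theorem \ref{t:closure}. For necessity, suppose no $\overline{I_i}$ contains $J$. Put
\[
a:=\max(\min J,1),\qquad b:=\min(\max J,d-2).
\]
First suppose $a<b$. If some $I_i$ contained $[a,b]$, then $\overline{I_i}$ would contain $J$. So each $I_i$ lies in $[0,b-1]$ or in $[a+1,d-1]$. The polytopes of Theorem \ref{t:examples}(a) then agree on every $I_i$, but not on $J$.

If $a\geq b$, then $J=[0,1]$, or $J=[d-2,d-1]$, or $d=3$ and $J=[0,2]$. In the first case, each $I_i$ is a singleton or lies in $[2,d-1]$. In the third case, each $I_i$ is a singleton. In both, the polytopes of Theorem \ref{t:examples}(c) agree on every $I_i$, but not on $J$. The second case is polar to the first.

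(ii) For $0\leq j\leq d$, let $r_j$ be the rank over $\mathbb Z_2$ of the incidence matrix between $(j-1)$-faces and $j$-faces. Then $r_0=r_d=1$. The augmented cellular chain complex of a polytope is exact, so
\begin{equation}\label{e:ranks}
f_j=r_j+r_{j+1}\qquad(0\leq j\leq d-1).
\end{equation}
If $j\in I_i$ and $|I_i|\geq2$, then $\F_{I_i}$ determines $f_j$ and at least one of $r_j,r_{j+1}$. By \eqref{e:ranks}, it determines both.

Sufficiency is clear if $k\in U$. Otherwise, the anchor $s$ gives $r_{s+1}$, and then $f_{s+1},\ldots,f_{k-1}$ give $r_k$ by \eqref{e:ranks}. Likewise, the anchor $t$ gives $r_t$, and then $f_{t-1},\ldots,f_{k+1}$ give $r_{k+1}$. So $f_k$ is determined.

For necessity, suppose $k\notin U$ and suitable anchors do not exist. By polarity, we may assume there is no anchor $s<k$ with $[s+1,k-1]\subseteq U$. Let $\ell$ be the largest integer below $k$ that is an anchor or lies outside $U$. By our assumption, $\ell$ is not an anchor. So $\ell\geq0$ and $\ell\notin U$, and no integer strictly between $\ell$ and $k$ is an anchor. Thus each $I_i$ lies in $[0,\ell-1]$, lies in $[k+1,d-1]$, or is a singleton strictly between $\ell$ and $k$. The polytopes of Theorem \ref{t:examples}(b) agree on every $I_i$, but have different numbers of $k$-faces.
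\end{proof}

The case $J=[0,d-1]$, $d\geq4$, is \cite[Theorem 5.1]{hinman25}. The case $n=1$ shows that $\overline I$ cannot be enlarged in Theorem \ref{t:closure}, for any $d$, $a$, and $b$. Part (ii) shows that combining skeleta can help with face numbers. For example, $\F_{k-2}^{k-1}$ and $\F_{k+1}^{k+2}$ together determine $f_k$ whenever $2\leq k\leq d-3$, although neither does so alone when $3\le k\le d-4$.

\section{Manifolds and pseudomanifolds}\label{s:manifolds}
We finish with the consequences of Section \ref{s:vertices} for cell complexes. No assumption is made on homology or orientability, and the cells need not be simplices.

\begin{theorem}\label{t:manifolds}
Let $X,Y$ be normal $(d-1)$-pseudomanifolds with $d\geq4$.
\begin{enumerate}[label=(\alph*)]
\item Every isomorphism $\F_1^2(X)\to\F_1^2(Y)$ extends to an isomorphism $\F_0^2(X)\to\F_0^2(Y)$.
\item Suppose $X$ has spherical 2-links, as it does if it is a CW manifold. Then every isomorphism $\F^1(X)\cup\F^{d-2}(X)\to\F^1(Y)\cup\F^{d-2}(Y)$ extends to an isomorphism $\F(X)\to\F(Y)$.
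\end{enumerate}
\end{theorem}

\begin{proof}
By Observation \ref{o:cw}, part (a) is a case of Theorem \ref{t:vertices}, and part (b) is Theorem \ref{t:closure} with $I=[1,d-2]$.
\end{proof}

In particular, every CW 3-manifold is determined by its edge-polygon incidences. Since the counterexamples of Section \ref{s:examples} are polytopes, Theorem \ref{t:main}(i) also holds verbatim for CW $(d-1)$-manifolds with $d\geq4$.

\begin{remark}
The hypotheses on normality, links, and dimension are all needed. Identifying two distant vertices of a triangulated sphere does not change $\F_1^2$, so normality cannot be dropped. For each $d\geq3$, Hinman constructs non-isomorphic normal $(d-1)$-pseudomanifolds with isomorphic $(d-2)$-skeleta \cite[Theorem 6.8]{hinman25}, so the condition on 2-links cannot be dropped from (b). For $d=3$ his examples are tori, and their duals show that (a) fails for surfaces.
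\end{remark}

Theorem \ref{t:manifolds} shows that the two levels below the facets determine the facets of a manifold, by the dual form of its proof. Our method does not reach the facet-ridge graph of a simplicial sphere. That graph determines a simplicial polytope \cite{blind87,kalai88}, and Yang has extended this to shellable spheres \cite{yang24}. To our knowledge, the general question remains open; see \cite{ceballos22}.

\begin{problem}[Blind--Mani, Kalai]
Is every simplicial sphere determined by its facet-ridge graph?
\end{problem}

\end{document}
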